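# State space collapse for SRPT in heavy traffic: sharp conditions, the shape of the atom, and all finite-variance job sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji and Puha proved that the rescaled state of a single-server shortest remaining processing time (SRPT) queue collapses to one atom when the job size tail is rapidly varying. We extend this to a growing number of servers and find necessary and sufficient conditions, on both the tail and the number of servers. We then determine the random profile inside the atom and, for tails in the Gumbel domain, the second-order term of the queue length. Finally, we approximate the queue length in law for every unbounded size distribution with finite variance. This shows exactly when the rescaled state is tight and when it converges. It also reveals a third regime, in which the queue length is asymptotically deterministic.

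## 1. Setting and previous results

### The model

Job sizes $v,v_1,v_2,\dots$ are positive and i.i.d. with law $F$. We assume only that $\mathbb Ev^2<\infty$ and that $\bar F(x)=1-F(x)>0$ for all $x$. Put $\lambda=1/\mathbb Ev$.

Systems are indexed by a real parameter $r\to\infty$, which we often suppress. Jobs arrive at times $0<A_1<A_2<\cdots$, with counting process $E$. The gaps $I_i=A_{i+1}-A_i$ are i.i.d. with mean $1/\lambda_r$. The delay $A_1$, the gaps, the sizes and the finite initial state are independent. We assume that
$$r(\lambda_r\mathbb Ev-1)\to\kappa\in\mathbb R,\qquad \operatorname{Var}I_1\to\sigma_A^2,$$
that $I_1^2$ is uniformly integrable in $r$, and that $A_1$ is tight. Put $\sigma^2=\sigma_A^2+\operatorname{Var}v$.

There are $k=k_r$ servers, each of speed $1/k$. They preemptively serve the $k$ jobs of least remaining size, or all jobs if there are fewer than $k$. Ties are broken in a fixed order. From now on, the *size* of a job in the system is its remaining size.

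Let $N_x(t)$ and $W_x(t)$ be the number and the total size of the jobs of size at most $x$. The queue length is $Q=N_\infty$ and the workload is $W=W_\infty$. Let
$$V_x(t)=\sum_{i\le E(t)}v_i1\{v_i\le x\},\qquad V=V_\infty .$$
For a process $Z$ write $\hat Z(t)=Z(r^2t)/r$ and $\|Z\|_T=\sup_{t\le T}|Z(t)|$. Let $\iota(t)=t$. The reflection map
$$\Gamma[f](t)=\max\Big\{f(t),\ \sup_{s\le t}\big(f(t)-f(s)\big)\Big\}$$
is Lipschitz for $\|\cdot\|_T$. It is monotone in $f(0)$ and in the increments of $f$. With $B$ a standard Brownian motion, the classical limit theorem [7] gives
$$X^r(t):=\frac{V(r^2t)-r^2t}{r}\Rightarrow X(t):=\sigma\sqrt\lambda\,B(t)+\kappa t,\qquad \frac{E(r^2\,\cdot)}{r^2}\Rightarrow\lambda\iota .$$
Put $R_u=\Gamma[X-u\iota]$ and $R_\infty=0$. The map $u\mapsto R_u$ is continuous from $[0,\infty]$ to $C[0,T]$.

Define
$$H(x)=\mathbb E[v;v>x],\qquad c(s)=\inf\{x\ge1:H(x)<1/s\},\qquad c_r=c(r).$$
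The rescaled state is
$$\mu^r(t)=\frac{c_r}{r}\sum_z\delta_{z/c_r},$$
where $z$ runs over the sizes of the jobs present at time $r^2t$. Its mass is $c_r\hat Q(t)$ and its first moment is $\hat W(t)$. Finite measures carry the weak topology, and paths carry the Skorokhod topology.

Write $RV_\rho$ for regular variation with index $\rho$. Rapid variation, $\bar F\in RV_{-\infty}$, means that $\bar F(tx)/\bar F(x)\to0$ for every $t>1$.

### Previous results

The process limits below concern one server.

- Gromoll, Kruk and Puha [4] showed that $\hat Q\Rightarrow0$. Puha [11] introduced the scale $c_r$.
- Banerjee, Budhiraja and Puha [2] proved that $\mu^r$ converges when $F$ is continuous and $\bar F\in RV_{-\alpha}$ with $2<\alpha<\infty$. The stationary law of their limit is studied in [9].
- Ji and Puha [8] proved that $\mu^r\Rightarrow W^*\delta_1$, with $W^*$ the limiting workload, when $F$ is continuous and $\bar F\in RV_{-\infty}$. They assume $2+\varepsilon$ moments for the gaps and a moment bound on the small initial jobs.

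Steady-state *means* have been studied for Poisson arrivals [10], for a fixed number of servers [5, 13], and for renewal arrivals [6].

## 2. Results

**Theorem 1 (sharp conditions for collapse).** Suppose that $(\mu^r(0),\hat W(0))\Rightarrow(w_0\delta_1,w_0)$. Let $W^*=\Gamma[w_0+X]$, with $w_0$ independent of $X$. If $k_r$ is unbounded, assume also that $\sup_r\mathbb EI_1^p<\infty$ for some $p>2$. Then
$$(\mu^r,\hat W)\Rightarrow(W^*\delta_1,W^*)\quad\text{if and only if}\quad \bar F\in RV_{-\infty}\ \text{ and }\ k_r=o(r/c_r).$$

For exponential sizes the condition is $k_r=o(r/\log r)$.

The "if" part holds along any sequence of values of $r$. For $k=1$ it contains the main theorem of [8], without continuity of $F$ and without the two moment hypotheses just mentioned. Indeed, the initial conditions of [8] give convergence of each of our two coordinates. Any joint limit $(w\delta_1,w')$ then has $w\le w'$ and $w\overset d=w'$, so $w=w'$.

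**Theorem 2 (inside the atom).** Let $k$ be fixed and let the system start empty.

(a) For every $F$ and $T$,
$$\sup_{0\le x\le\infty}\big\|\hat W_x-\Gamma[X^r-\lambda rH(x)\iota]\big\|_T\to0\quad\text{in probability}.$$
If $\bar F\in RV_{-\infty}$, the same holds with $c_r\hat N_x$ in place of $\hat W_x$.

(b) Suppose that $F$ is in the Gumbel domain: for some positive function $b$, $\bar F(x+yb(x))/\bar F(x)\to e^{-y}$ for all $y\in\mathbb R$. Put $b_r=b(c_r)$. Then
$$\frac{c_r}{r}\sum_z\delta_{(z-c_r)/b_r}\Rightarrow\mathcal G,\qquad\text{where }\ \mathcal G(t)\big((-\infty,y]\big)=R_{\lambda e^{-y}}(t).$$
Jointly with this,
$$\frac{c_r}{b_r}\big(c_r\hat Q-\hat W\big)\Rightarrow\Psi:=\int_{\mathbb R}\big(R_{\lambda e^{-y}}-R_01\{y>0\}\big)\,dy .$$
Both are limits of processes.

Part (b) covers exponential, gamma, Weibull and lognormal sizes. For unit exponential sizes, [8] locates the jobs at $(1+o(1))\log r$. Theorem 2 locates them at $\log r+\log\log r+O(1)$ and gives the law of the $O(1)$ term.

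The rate in (b) is exact. For $t>0$ we have $\Psi(t)\ge\int_{-\infty}^0(X(t)-\lambda e^{-y}t)^+dy-\lambda t$, so $\Psi(t)$ is an unbounded random variable.

For the next theorem put
$$\gamma_r=\frac1{\lambda_r}-\mathbb Ev,\qquad d_r(x)=H(x)+\gamma_r,\qquad m_r=\int_0^r\frac{ds}{c(s)} .$$
Note that $r\gamma_r\to-\kappa/\lambda$. Let $Q^{(n)}=Q(A_{n+1}-)$. We consider two cases.

- (i) $k$ is fixed, the system starts empty, and $n=\lfloor tr^2\rfloor$ for a fixed $t>0$.
- (ii) $k=1$, $\kappa<0$ and $n=\infty$. Here $Q^{(\infty)}$ is the stationary queue length found by an arrival.

**Theorem 3 (every finite-variance law).** In either case let
$$\Phi_r=\int_1^\infty\sup_{0\le s\le n}\big(\sigma B(s)-d_r(x)s\big)\frac{dx}{x^2}.$$

(a) For every $F$ there is a coupling with $\mathbb E|Q^{(n)}-\Phi_r|=o(m_r)$. Moreover $\mathbb E\Phi_r=O(m_r)$, and $m_r/\Phi_r$ is tight.

(b) If $\bar F\in RV_{-2}$, then $Q^{(n)}/m_r\to\sigma^2/2$ in $L^1$, and $m_r/(r/c_r)\to\infty$.

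(c) In case (ii), if $\bar F\in RV_{-\alpha}$ with $2<\alpha\le\infty$, then
$$\frac{c_r}{r}Q^{(\infty)}\Rightarrow\int_0^\infty\sup_{s\ge0}\big(X(s)-\lambda a^{1-\alpha}s\big)\frac{da}{a^2},$$
and the means converge. For $\alpha=\infty$ the limit is the exponential variable $\sup_sX(s)$.

For example, if $\bar F(x)\sim(x\log x)^{-2}$, then $Q^{(n)}/\log^3r\to\sigma^2/12$, whereas $r/c_r\sim\frac12\log^2r$.

**Theorem 4 (classification).** Let $k$ be fixed and let the system start empty.

(a) The processes $\mu^r$ are tight as $r\to\infty$ if and only if there are $C_0\ge1$ and $\beta\in(0,1)$ such that
$$c(r)\le C_0(r/s)^\beta c(s)\qquad\text{for all }0<s\le r.\tag{P}$$

(b) They converge in law if and only if $\bar F\in RV_{-\alpha}$ for some $\alpha\in(2,\infty]$.

Proposition 7 identifies all subsequential limits under (P). For $k=1$ and continuous $F$, the "if" part of (b) is due to [2, 8].

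To my knowledge, the following are new: the necessity statements, the multiserver process limits, Theorem 2, the distributional statements of Theorem 3, and Theorem 4(a).

Below, $C$ denotes constants that may depend on the model and the time horizon, but not on $r$, $x$ or the dyadic indices $j,J$. Estimates are asserted for large $r$.

## 3. Tools

### Regular variation

By definition,
$$1\le x<c(s)\ \Longrightarrow\ H(x)\ge1/s,\qquad x>c(s)\ \Longrightarrow\ H(x)<1/s.\tag{1}$$
We have $c(s)\to\infty$. Since $xH(x)\le\mathbb E[v^2;v>x]\to0$, we also have $c(s)=o(s)$.

Put $h_r(a)=rH(ac_r)$. By (1), $1/h_r$ and $s\mapsto c(rs)/c_r$ are generalized inverses. So one converges at the continuity points of its limit exactly when the other does. We call this *inversion*.

**Lemma 1.** For $\alpha\in[2,\infty]$ the following are equivalent:

- $\bar F\in RV_{-\alpha}$;
- $c\in RV_{1/(\alpha-1)}$;
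- $h_r(a)\to a^{1-\alpha}$ for all $a\ne1$.

If $\alpha>2$ they imply (P). If $\alpha=\infty$ they imply $H(x)\sim x\bar F(x)$.

*Proof.* We have
$$H(x)=x\bar F(x)+\int_x^\infty\bar F(y)\,dy,\qquad \bar F(x)=\frac{H(x)}x-\int_x^\infty\frac{H(y)}{y^2}\,dy .$$
For finite $\alpha$, Karamata's theorem [3, §1.5] shows that $\bar F\in RV_{-\alpha}$ if and only if $H\in RV_{1-\alpha}$. If either function is rapidly varying, dominated convergence makes the corresponding integral negligible. Then $H\sim x\bar F$, and both are rapidly varying.

A nondecreasing unbounded function is in $RV_\rho$, $0\le\rho\le\infty$, exactly when its inverse is in $RV_{1/\rho}$ [12, Proposition 0.8]. Applied to $1/H$, this gives the equivalence of the first two conditions. Inversion gives the third. Potter's bounds [3, Theorem 1.5.6] and $c\ge1$ give (P). ∎

Let $g(s)=1/c(s/2)-1/c(s)$. Under (P), with $\delta_J=2^{-\beta J}/C_0$,
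$$\delta_Jc_r\le c(2^{-J}r),\qquad c_r\,g(2^{-j}r)\le2C_02^{\beta j}\qquad(j,J\ge0).\tag{2}$$

### Pathwise bounds

Since $z\int_z^\infty x^{-2}dx=1$,
$$Q=\int_0^\infty W_x\frac{dx}{x^2},\qquad \int_0^yW_x\frac{dx}{x^2}\le N_y.\tag{3}$$
This identity appears in [2, 13].

Put $Y_x=\Gamma[W_x(0)+V_x-\iota]$ and $Y_x^0=\Gamma[V_x-\iota]$. Then $Y^0_x\le Y_x\le W_x(0)+Y_x^0$.

Let $\mathcal O_x(s)$ be the set of jobs of size at most $x$ at time $s$, excluding any job that arrives at $s$. Let $\omega_x(s)$ be their total size. The next lemma is a version of comparisons in [2, 5].

**Lemma 2.** For $0<x\le\infty$ and $t\ge0$, either $W_x(t)=Y_x(t)$, or there is $\tau\le t$ with
$$|\mathcal O_x(\tau)|\le k,\qquad 0\le W_x(t)-Y_x(t)\le\omega_x(\tau).$$
In particular, $0\le W_x-Y_x\le kx$.

*Proof.* The total service rate is at most one. So $W_x(t)\ge W_x(s)+V_x(t)-V_x(s)-(t-s)$ for $s\le t$, which gives $W_x\ge Y_x$.

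Let $\tau=\sup\{s\le t:N_x(s)<k\}$, with $\tau=0$ if the set is empty. On $(\tau,t]$ all servers work on jobs of size at most $x$, and larger jobs are frozen. Hence
$$W_x(s)=\omega_x(\tau)+V_x(s)-V_x(\tau-)-(s-\tau)\qquad(\tau\le s\le t).\tag{4}$$
If the set is empty, (4) gives $W_x(t)\le Y_x(t)$. Otherwise it gives $W_x(t)\le\omega_x(\tau)+Y^0_x(t)$, and it remains to bound $|\mathcal O_x(\tau)|$.

The bound is clear if $N_x(\tau)<k$. If not, choose $s<\tau$ with $N_x(s)<k$ and with no arrival or departure in $[s,\tau)$. The set of jobs in service is constant on $[s,\tau)$. Every other job has size above $x$ and is frozen there. So $\mathcal O_x(\tau)$ is contained in the set served at time $s$, which has at most $k$ elements. ∎

### Small jobs

The next lemma uses Kingman's exponential martingale method (see [1]).

**Lemma 3.** Let $S_j$ be a random walk whose step $\xi$ satisfies $\mathbb E\xi=-d<0$, $\mathbb E\xi^2\le K$ and $\xi\le K/d$. Let $L_j=S_j-\min_{i\le j}S_i$. Then
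$$\mathbb E\sup_{j\ge n}S_j^+\le\frac{2K}d\,e^{-nd^2/(4K)},\tag{5}$$
$$\mathbb E\max_{j\le n}L_j\le\frac Kd\Big(3+\log^+\frac{2nd^2}K\Big).\tag{6}$$
Bound (5) also holds for $\sigma B(s)-ds$ if $\sigma^2\le K$.

*Proof.* Put $\theta=d/K$. Since $e^z\le1+z+z^2$ for $z\le1$,
$$\mathbb Ee^{\theta\xi}\le1,\qquad \mathbb Ee^{\theta\xi/2}\le e^{-d^2/(4K)}.$$
The maximal inequality for the supermartingale $e^{\theta S_j/2}$ gives
$$\mathbb P\Big(\sup_{j\ge n}S_j>y\Big)\le e^{-\theta y/2-nd^2/(4K)}.$$
Integrating proves (5). The Brownian case is identical.

Let $\psi(y)=e^{\theta y}-1-\theta y\ge0$. Then $\psi(y^+)\le\psi(y)$ and $\mathbb E\psi(y+\xi)\le\psi(y)+\theta d$. So $\psi(L_j)-j\theta d$ is a supermartingale. For $z\ge2$, optional stopping gives
$$\mathbb P\Big(\theta\max_{j\le n}L_j\ge z\Big)\le\frac{n\theta d}{e^z-1-z}\le\frac{2nd^2}Ke^{-z}.$$
Integrating over $z\ge2+\log^+(2nd^2/K)$ proves (6). ∎

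We apply this to $\xi_i^x=v_i1\{v_i\le x\}-I_i$, whose mean is $-d_r(x)$. For $x\le r$ we have $xd_r(x)\le\mathbb Ev^2+r|\gamma_r|$. So one constant $K\ge\sigma^2$ works for all $x\le r$ with $d_r(x)>0$. The reflected walk $L^x$ satisfies
$$Y_x^0(A_{j+1}-)=L_j^x,\qquad Y_x^0(t)\le L^x_{E(t)-1}+x,$$
where $L_{-1}=0$.

Fix $T$. Put $n_r=\lceil2\lambda Tr^2\rceil$ and $\Omega_r=\{E(r^2T)\le n_r\}$. Then $\mathbb P(\Omega_r)\to1$.

**Lemma 4.**

(a) $N_1(t)\le C\big(k+N_1(0)+Z_{E(t)-1}\big)$, where $Z$ is a reflected walk with $\sup_j\mathbb EZ_j\le C$ and $\mathbb E\max_{j\le n_r}Z_j\le C\log r$.

(b) For all sufficiently large $J$,
$$\mathbb E\Big[\int_1^{c(2^{-J}r)}\|\hat Y_x^0\|_T\frac{dx}{x^2};\ \Omega_r\Big]\le C\sum_{j\ge J}j2^{-j}g(2^{-j}r).$$

*Proof.* (a) Put $\varepsilon_0=H(1)/2$, and let $Z$ be the reflected walk with steps $\xi_i^1+\varepsilon_0$. Their mean tends to $-\varepsilon_0$. Lemma 3 and time reversal give the two bounds on $Z$.

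Take $\tau$ as in (4), with $x=1$. Then $\omega_1(\tau)\le|\mathcal O_1(\tau)|\le k+N_1(0)$. Also $N_1(t)$ is at most $|\mathcal O_1(\tau)|$ plus the number of arrivals in $[\tau,t]$.

Suppose these arrivals have indices $l,\dots,q$ with $q>l$. Evaluating (4) at $A_q-$ gives
$$0\le\omega_1(\tau)+\sum_{i=l}^{q-1}\xi_i^1 .$$
Hence $\varepsilon_0(q-l)\le\omega_1(\tau)+Z_{q-1}$, which proves (a).

(b) Let $j\ge J$ and $c(2^{-j-1}r)\le x<c(2^{-j}r)$. By (1), $rH(x)\ge2^j$. So $rd_r(x)\ge2^{j-1}$ if $J$ is large. By (6) and $x\le K/d_r(x)$,
$$\mathbb E\big[\|\hat Y_x^0\|_T;\Omega_r\big]\le C\,\frac{\log(2+rd_r(x))}{rd_r(x)}\le Cj2^{-j}.$$
This interval has $x^{-2}dx$-measure $g(2^{-j}r)$. Since $c(s)=1$ for small $s$, these intervals cover the range of integration. ∎

### Large jobs

Let $D_x=\hat V-\hat V_x$, so that $\hat Y_x=\Gamma[\hat W_x(0)+X^r-D_x]$.

**Lemma 5.** For every $\Lambda<\infty$, in probability,
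$$\sup_{x:\,rH(x)\le\Lambda}\|D_x-\lambda rH(x)\iota\|_T\to0,\qquad \sup_x\big\|\hat Y_x^0-\Gamma[X^r-\lambda rH(x)\iota]\big\|_T\to0 .$$
If $rH(x_r)\to\infty$, then $\|\hat Y^0_{x_r}\|_T\to0$ in probability.

*Proof.* Write $v_i=\phi(U_i)$, where the $U_i$ are i.i.d. uniform and $\phi(u)=\inf\{x:\bar F(x)\le u\}$. For $0\le h\le r\mathbb Ev$, define $u_r(h)$ by $\int_0^{u_r(h)}\phi=h/r$, and put
$$D^h(t)=\frac1r\sum_{i\le E(r^2t)}v_i1\{U_i<u_r(h)\}.$$
Then $D_x=D^{rH(x)}$.

For fixed $h$, each summand has mean $h/r$ and variance at most $\int_0^{u_r(h)}\phi^2\to0$. Kolmogorov's inequality and $E(r^2\cdot)/r^2\Rightarrow\lambda\iota$ give $\|D^h-\lambda h\iota\|_T\to0$. Monotonicity in $h$ makes this uniform on $[0,\Lambda]$. This proves the first claim, and the second on $\{rH(x)\le\Lambda\}$.

If $rH(x)>\Lambda$, monotonicity of $\Gamma$ gives
$$0\le\hat Y_x^0\le\Gamma[X^r-D^\Lambda],\qquad 0\le\Gamma[X^r-\lambda rH(x)\iota]\le\Gamma[X^r-\lambda\Lambda\iota].$$
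Both upper bounds converge in law to $R_{\lambda\Lambda}$. Letting $\Lambda\to\infty$ proves the remaining claims. ∎

### Many servers

Inserting the bound $kx$ of Lemma 2 into (3) costs a factor $\log c_r$. To reach the exact threshold in Theorem 1, we show that most servers are occupied by jobs much smaller than $x$.

**Lemma 6.** Suppose that $kc_r/r\to0$, that $c\in RV_0$, and that $\sup_r\mathbb EI_1^p<\infty$ for some $p>2$. Then, for $0<\delta\le1$,
$$\frac{c_r}r\int_1^{\delta c_r}\|W_x-Y_x\|_{r^2T}\frac{dx}{x^2}\le2\mu^r(0)([0,2\delta])+o_{\mathbb P}(1).\tag{7}$$

*Proof.* **Arrivals.** Choose $\varepsilon\in(0,\frac13)$ with $p(\frac12-\varepsilon)>1$, and put $\eta=r^{1-\varepsilon}$. Cover the first $3\lambda Tr^2$ gaps by $O(r)$ blocks of $\lceil r\rceil$ gaps. By the Doob and Marcinkiewicz–Zygmund inequalities, the probability that a centred partial sum within some block exceeds $\eta$ in absolute value is $O(r^{1+p/2}\eta^{-p})\to0$.

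Set $A_0=0$. Since $A_1$ is tight, with probability tending to one
$$|A_j-A_i-(j-i)/\lambda_r|\le C\eta\qquad(0\le i\le j\le3\lambda Tr^2,\ \ j-i\le3\lambda r).$$
Passing to the counting process, the event $\Omega'_r$ that
$$|E(t)-E(s)-\lambda_r(t-s)|\le C\eta\qquad(0\le s\le t\le r^2T+1,\ \ t-s\le r)$$
has probability tending to one.

**Jobs that must be present.** For integers $1\le y\le\sqrt{c_r}$ we have $ky\le r$. For $s\ge ky$ let
$$\Pi_y(s)=\#\{i:\ 0<s-A_i<kv_i\le ky\}.$$
A job is served at rate at most $1/k$. So every job counted here is present at time $s$ and has size at most $y$.

Condition on arrival times in $\Omega_r'$, and let $s\le r^2T+1$. Then $\Pi_y(s)$ is a sum of at most $Cr$ independent indicators, with mean
$$\int_{(0,y]}\#\{i:s-kz<A_i<s\}\,F(dz)\ \ge\ k(1-\lambda H(y))-C\eta .$$
Here we used $k|\lambda_r-\lambda|\le C$. By Hoeffding's inequality, a downward deviation of size $\eta$ has probability at most $\exp(-r^{1/3}/C)$.

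Take a union bound over the $O(r^3)$ integer pairs $(s,y)$. For real $s$ we have $\Pi_y(s)\ge\Pi_y(\lceil s\rceil)-C\eta$ on $\Omega_r'$. So, with probability tending to one,
$$\Pi_y(s)\ge k(1-\lambda H(y))-C\eta\qquad\text{for all such }y\text{ and all }s\in[ky,r^2T].\tag{8}$$

**The bound.** Fix $1\le x\le c_r$ and $t\le r^2T$ with $W_x(t)>Y_x(t)$. Take $\tau$ from Lemma 2 and put $y=\lfloor\sqrt x\rfloor$.

Suppose $\tau\ge ky$. The jobs counted by $\Pi_y(\tau)$ lie in $\mathcal O_x(\tau)$, which has at most $k$ elements. By (8) and $H(y)\le\mathbb Ev^2/y$,
$$\omega_x(\tau)\le ky+(k-\Pi_y(\tau))x\le C(k\sqrt x+\eta x).$$

Suppose $\tau<ky$. No job has yet received more than $y\le x$ units of service, so
$$\omega_x(\tau)\le W_{2x}(0)+V(ky),\qquad \mathbb E[V(ky);\Omega'_r]\le C(k\sqrt x+\eta).$$

These bounds do not depend on $t$. Add them, integrate, and apply (3) at time zero. The left side of (7) is at most
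$$2\mu^r(0)([0,2\delta])+O_{\mathbb P}\Big(\frac{c_r}r(k+\eta\log c_r)\Big).$$
The error tends to zero because $kc_r/r\to0$ and $c_r=r^{o(1)}$. ∎

## 4. A general limit theorem, and the proof of Theorem 1

**Proposition 7.** Assume (P). Assume also that $k_r$ is bounded or that the hypotheses of Lemma 6 hold. Suppose that along a sequence $r\to\infty$:

- $h_r\to h$ almost everywhere, where $h:(0,\infty)\to[0,\infty]$ is nonincreasing;
- $(\mu^r(0),\hat W(0))\Rightarrow(\nu,w(\infty))$, where $w(a)=\int_{[0,a]}z\,\nu(dz)$ and $w(\infty)<\infty$;
- $\nu(\{0\})=0$, and $w=0$ almost everywhere on $\{h=\infty\}$.

Take $X$ independent of $\nu$, and put
$$\mathcal W_a=\Gamma[w(a)+X-\lambda h(a)\iota],\qquad \mathcal W_\infty=\Gamma[w(\infty)+X],$$
with $\mathcal W_a=0$ when $h(a)=\infty$. Then $(\mu^r,\hat W)\Rightarrow(\mu,\mathcal W_\infty)$. Here $\mu$ is the continuous process of finite measures on $(0,\infty)$ determined by $\int_{(0,a]}z\,\mu(t)(dz)=\mathcal W_a(t)$ for almost every $a$.

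*Proof.* By Skorokhod representation we may assume that $X^r$ and the initial data converge almost surely. The limits below are in probability. By (P), $c_r=O(r^\beta)$ and $h(a)\to0$ as $a\to\infty$. In both cases $kc_r/r\to0$.

**Step 1: sizes away from zero.** Split the set $\mathcal O_x(\tau)$ of Lemma 2 according to whether a job's starting size exceeded $ac_r$. For every $a$ this gives
$$\sup_{x\le\infty}\|\hat W_x-\hat Y_x\|_T\le\frac{kac_r}r+\hat W(0)-\hat W_{ac_r}(0)+D_{ac_r}(T).$$
For almost every large $a$ the right side tends to $w(\infty)-w(a)+\lambda h(a)T$. Letting $a\to\infty$ shows that the left side tends to zero.

Lemma 5 now gives $\|\hat W-\mathcal W_\infty\|_T\to0$, and $\|\hat W_{ac_r}-\mathcal W_a\|_T\to0$ for almost every $a$. When $h(a)=\infty$ we use $Y_x\le W_x(0)+Y_x^0$.

These differences are bounded by the tight variable $\|\hat W\|_T+\|\mathcal W_\infty\|_T$. Truncation and dominated convergence therefore give
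$$\int_\delta^\infty\|\hat W_{ac_r}-\mathcal W_a\|_T\frac{da}{a^2}\to0\qquad(\delta>0).\tag{9}$$

**Step 2: sizes near zero.** By (3), Lemma 4(a) and $\nu(\{0\})=0$,
$$\sup_{t\le T}\int_0^{1/c_r}\hat W_{ac_r}(t)\frac{da}{a^2}\le\frac{c_r}r\|N_1\|_{r^2T}\to0.\tag{10}$$
Next,
$$\int_{1/c_r}^{\delta}\|\hat W_{ac_r}\|_T\frac{da}{a^2}\le\frac{c_r}r\int_1^{\delta c_r}\Big(W_x(0)+\|Y^0_x\|_{r^2T}+\|W_x-Y_x\|_{r^2T}\Big)\frac{dx}{x^2}.$$
Take $\delta=\delta_J$ and consider the three terms.

- The first contributes at most $\mu^r(0)([0,\delta])$, by (3).
- The second has expectation on $\Omega_r$ at most $C\sum_{j\ge J}j2^{-(1-\beta)j}$, by Lemma 4(b) and (2).
- The third contributes at most $kc_r(\log c_r)/r\to0$ if $k_r$ is bounded. Otherwise Lemma 6 bounds it.

Hence, for every $\varepsilon>0$,
$$\lim_{\delta\downarrow0}\limsup_r\ \mathbb P\Big(\int_{1/c_r}^\delta\|\hat W_{ac_r}\|_T\frac{da}{a^2}>\varepsilon\Big)=0.\tag{11}$$
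Apply (9) on $[\delta',\delta]$ and let $\delta'\downarrow0$. With (11), this shows that $\int_0^\delta\|\mathcal W_a\|_Ta^{-2}da\to0$ as $\delta\downarrow0$. In particular, $\int_0^\infty\|\mathcal W_a\|_Ta^{-2}da$ is almost surely finite.

**Step 3: passing to measures.** Let $\mathbb L=L^1((0,\infty),a^{-2}da)$. By (9)–(11), the function $a\mapsto\hat W_{ac_r}(t)$ converges to $a\mapsto\mathcal W_a(t)$ in $\mathbb L$, uniformly in $t\le T$. The limit is continuous in $t$, by dominated convergence.

Every nonnegative nondecreasing $w\in\mathbb L$ equals $\int_{(0,a]}z\,\mu(dz)$ almost everywhere, for a unique finite measure $\mu$ on $(0,\infty)$. Fubini's theorem gives
$$\int f\,d\mu=\int_0^\infty\big(f(a)-af'(a)\big)w(a)\frac{da}{a^2}$$
for $f\equiv1$ and for $f\in C_c^1[0,\infty)$. These functions determine weak convergence, and $f-af'$ is bounded for each. So $w\mapsto\mu$ is continuous, and the proposition follows. ∎

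We need one more observation. For $0\le u<u'<\infty$, the formula for $\Gamma$ gives
$$\Gamma[w_0+X-u'\iota](1)\le\Gamma[w_0+X-u\iota](1).\tag{12}$$
The inequality is strict whenever the right side is positive, which happens with positive probability. So distinct values of $u$ give distinct laws, and none of these laws is the point mass at zero.

**Proof of Theorem 1.** *Sufficiency.* By Lemma 1, $c\in RV_0$ and (P) holds. Also $h_r\to\infty$ on $(0,1)$ and $h_r\to0$ on $(1,\infty)$. Apply Proposition 7 with $\nu=w_0\delta_1$.

*Necessity of $kc_r/r\to0$.* The unused service capacity is $(1-Q/k)^+$. With $\theta_r=kc_r/r$, this gives
$$\int_0^1\Big(1-\frac{c_r\hat Q(t)}{\theta_r}\Big)^+dt=\frac{\hat W(1)-\hat W(0)-X^r(1)}r\to0$$
in probability. If $\theta_r\ge\theta>0$ along a sequence, then $\int_0^1(1-W^*(t)/\theta)^+dt=0$ almost surely. This is false, because $W^*$ is continuous and hits zero before time one with positive probability.

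*Necessity of rapid variation.* Fix $a\ne1$. The assumed convergence gives $\hat W_{ac_r}(1)\Rightarrow W^*(1)1\{a>1\}$. Suppose that $h_r(a)\to h<\infty$ along a sequence. Since $kc_r/r\to0$, Lemmas 2 and 5 give
$$\hat W_{ac_r}(1)\Rightarrow\Gamma\big[w_01\{a>1\}+X-\lambda h\iota\big](1).$$
For $a<1$ this limit is not zero, a contradiction. So $h_r(a)\to\infty$. For $a>1$ we have $h_r(a)\le1$, and (12) forces every limit point to be zero. Lemma 1 now gives $\bar F\in RV_{-\infty}$. ∎

## 5. Proof of Theorem 2

(a) By Lemma 2,
$$\sup_x\|\hat W_x-\hat Y_x^0\|_T\le\frac kr\max_{i\le E(r^2T)}v_i .$$
This tends to zero in probability because $\mathbb Ev^2<\infty$. Lemma 5 gives the first claim. For the second,
$$\sup_x|c_r\hat N_x-\hat W_x|\le\int|1-z|\,d\mu^r=2\int(1-z)^+d\mu^r+\hat W-c_r\hat Q .$$
By Theorem 1 the right side tends to zero in probability, uniformly on $[0,T]$.

(b) **The scale.** For each $y<0$ we have $\bar F(x+yb(x))\to0$, so $x+yb(x)>0$ eventually. Hence $b(x)=o(x)$, which in turn gives $\bar F\in RV_{-\infty}$. Lemma 1 then yields $H(x+yb(x))/H(x)\to e^{-y}$.

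By (1), $H(c_r+\varepsilon b_r)<1/r\le H(c_r-\varepsilon b_r)$ for each $\varepsilon>0$. So $rH(c_r)\to1$. Using inversion for the second limit,
$$rH(c_r+yb_r)\to e^{-y},\qquad \frac{c(rs)-c_r}{b_r}\to\log s.\tag{13}$$
It follows that $g(rs)\sim(\log2)\,b_r/c_r^2$ for every $s>0$, so $g\in RV_0$. Potter's bounds, together with $g\le1$ for small arguments, give
$$\frac{c_r^2}{b_r}\,g(2^jr)\le C2^{|j|/2}\quad(j\in\mathbb Z),\qquad \frac{c_r^2}{b_r}=r^{o(1)}.\tag{14}$$

**The profile.** Along any sequence, use a representation in which $X^r\to X$ almost surely. By (a) and (13), both $c_r\hat N_{c_r+yb_r}$ and $\hat W_{c_r+yb_r}$ converge to $R_{\lambda e^{-y}}$ in probability, uniformly on $[0,T]$. This includes $y=\infty$. These processes are monotone in $y$, and the limit is continuous on $[-\infty,\infty]$. So the convergence is uniform in $y$, which proves convergence to $\mathcal G$.

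**The second-order term.** By (3),
$$\frac{c_r}{b_r}(c_r\hat Q-\hat W)=\frac{c_r^2}{b_r}\int_0^\infty\big(\hat W_x-\hat W1\{x>c_r\}\big)\frac{dx}{x^2}.$$
Split the integral at $1$, $c(2^{-J}r)$ and $c(2^Jr)$. All bounds below are uniform on $[0,T]$.

1. The part below $1$ is $O_{\mathbb P}\big(c_r^2\log r/(b_rr)\big)\to0$, by Lemma 4(a) and (14).
2. The part over $[1,c(2^{-J}r)]$ has expected supremum on $\Omega_r$ at most $C\sum_{j\ge J}j2^{-j/2}+o(1)$. This follows from Lemma 4(b) and (14). The term $o(1)=kc_r^2\log c_r/(b_rr)$ comes from Lemma 2.
3. In the middle part substitute $x=c_r+yb_r$. By (13), $b_r/c_r\to0$ and the profile limit, it converges to
$$\int_{-J\log2}^{J\log2}\big(R_{\lambda e^{-y}}-R_01\{y>0\}\big)\,dy .$$
4. For $x>c(2^jr)$ we have $\|\hat W-\hat W_x\|_T\le D_x(T)$ and $\mathbb E[D_x(T);\Omega_r]\le CrH(x)\le C2^{-j}$. By (14), the last part has expected supremum on $\Omega_r$ at most $C\sum_{j\ge J}2^{-j/2}$.

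Bounds 2 and 4 hold with the supremum inside the integral. By Fatou's lemma they also bound the two tails of the integral defining $\Psi$. Letting $r\to\infty$ and then $J\to\infty$ completes the proof. ∎

## 6. Proof of Theorem 3

In case (ii), take a two-sided i.i.d. input. The load is below one, so almost surely infinitely many past arrivals find the system empty (Loynes' construction; see [1]). This defines the stationary state. The pathwise bounds apply from the last such arrival.

Put
$$\ell=\ell_r(x)=\min\{r,1/H(x)\},\qquad M_x=\sup_{s\le n}\big(\sigma B(s)-d_r(x)s\big).$$
By (1) and Fubini's theorem, $\int_1^\infty\ell\,x^{-2}dx=m_r$. So $\pi_r(dx)=\ell\,x^{-2}dx/m_r$ is a probability measure on $[1,\infty)$. Since $c(s)=o(s)$, we have $\log r=o(m_r)$. Also $|d_r(x)|\le C/\ell$.

**Step 1: reduction to random walks.** Let $S^x(j)$ be the sum of the $j$ most recent variables $\xi_i^x$ before the tagged arrival. In case (i), extend it beyond $j=n$ using independent copies. Just before that arrival, $Y_x$ equals $L^x:=\max_{j\le n}S^x(j)$.

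We have $\mathbb EL^\infty=O(r)$ and $\mathbb EM_\infty=O(r)$. In case (i) this follows from Doob's inequality. In case (ii) it follows from Kingman's bound $\mathbb EL^\infty\le\operatorname{Var}(v-I_1)/(2\gamma_r)$ [1] and from $\mathbb EM_\infty=\sigma^2/(2\gamma_r)$.

By Lemma 2, $0\le W_x-Y_x\le k\min(x,\zeta)$ at this moment. Here $\zeta=\max_{i\le n}v_i$ in case (i), and $\zeta=L^\infty$ is the workload in case (ii). In both cases $\mathbb E\zeta=O(r^2)$. So (3), Lemma 4(a) and Jensen's inequality give
$$\mathbb E\Big|Q^{(n)}-\int_1^\infty L^x\frac{dx}{x^2}\Big|\le C+k\,\mathbb E(1+\log^+\zeta)=O(\log r).\tag{15}$$

**Step 2: one coupling for all scales.** With linear interpolation, write
$$S^x(s)=\Sigma(s)-\Theta^x(s)-d_r(x)s .$$
Here $\Sigma$ and $\Theta^x$ are the centred sums of $v_i-I_i$ and of $v_i1\{v_i>x\}$.

Rescale the increment of $\Sigma$ over $[2^i,2^{i+1}]$ diffusively to $[0,1]$. Let $\varepsilon_{r,i}$ be the Wasserstein-1 distance, for the supremum norm, between its law and that of $\sigma B$. By Donsker's theorem for Lindeberg arrays and Doob's $L^2$ inequality, $\varepsilon_{r,i}$ is bounded and tends to zero as $r,i\to\infty$.

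Couple optimally and independently on these blocks and on $[0,1]$, and concatenate. This gives a Brownian motion $B$ such that
$$\mathbb E\|\Sigma-\sigma B\|_{n'}\le C+\sum_{2^i\le n'}\varepsilon_{r,i}2^{i/2}=o(\sqrt{n'})\qquad(r,n'\to\infty).\tag{16}$$

**Step 3: comparing the maxima.** Fix a large $\Lambda$ and let $n'=\lceil\Lambda\ell^2\rceil$. We claim that if $n>n'$, then $d_r(x)\ge1/(C\ell)$, with $C$ independent of $\Lambda$.

In case (ii) this holds because $r\gamma_r$ has a positive limit. In case (i), $n>n'$ forces $\ell<r\sqrt{t/\Lambda}$. For large $\Lambda$ this gives $H(x)=1/\ell\ge2|\gamma_r|$, and the claim follows.

For $1\le x\le r$, use the coupling up to time $n\wedge n'$ and use (5) afterwards. We obtain
$$\mathbb E|L^x-M_x|\le\mathbb E\|\Sigma-\sigma B\|_{n'}+2\sqrt{n'\,\mathbb E[v^2;v>x]}+C\ell e^{-\Lambda/C}.$$
Given $\varepsilon>0$, choose $\Lambda$ large and then $x_1$ large. By (16), the right side is at most $\varepsilon\ell$ for all $x\in[x_1,r]$ and all large $r$.

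The range $[1,x_1]$ contributes $O(1)$ to $\int\mathbb E|L^x-M_x|x^{-2}dx$, by (5). The range $x>r$ also contributes $O(1)$, since $L^x\le L^\infty$ and $M_x\le M_\infty$. Together with (15), this proves $\mathbb E|Q^{(n)}-\Phi_r|=o(m_r)$.

**Step 4: the order of $\Phi_r$.** Keep $\Lambda$ fixed. If $n\le n'$, then $M_x\le\sigma\|B\|_{n'}+C\ell$. Otherwise $M_x$ is dominated by an exponential variable of mean at most $C\ell$. So each moment of $M_x/\ell$ is uniformly bounded. Since
$$\Phi_r/m_r=\int(M_x/\ell)\,d\pi_r,$$
we get $\mathbb E\Phi_r=O(m_r)$.

There is $t_0>0$ with $n\ge t_0\ell^2$. By scaling, $M_x/\ell$ stochastically dominates $\chi=\max_{s\le t_0}(\sigma B(s)-Cs)$, which is almost surely positive. Markov's inequality, applied to $\pi_r\{x:M_x\le\varepsilon\ell\}$, gives
$$\mathbb P(\Phi_r<\varepsilon m_r/2)\le2\,\mathbb P(\chi\le\varepsilon).$$
This completes the proof of (a).

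**Proof of (b).** By Lemma 1, $1/c\in RV_{-1}$. Karamata's theorem [3, Proposition 1.5.9a] gives $s/c(s)=o(m_s)$. This is the second assertion of (b), and it implies $\sup_{s\le r}s/c(s)=o(m_r)$.

If $\ell>s$, then $x\ge c(s)$. So for each fixed $\Lambda>1$,
$$\sup_{0<s\le r}\pi_r\{s<\ell\le\Lambda s\}\le\sup_{0<s\le r}\frac{\Lambda s}{c(s)\,m_r}\to0 .$$
Let $x,x'$ be independent samples from $\pi_r$, with scales $\ell,\ell'$. The last display shows that $\ell/r\to0$ and $|\log(\ell/\ell')|\to\infty$ in probability.

Consider any deterministic sequences with $\ell/r\to0$, $\ell'/r\to0$ and $|\log(\ell/\ell')|\to\infty$. Then $\ell d_r(x)\to1$ and $n/\ell^2\to\infty$. Put $B_\ell(s)=B(\ell^2s)/\ell$. It follows that
$$M_x/\ell-\sup_{s\ge0}\big(\sigma B_\ell(s)-s\big)\to0\quad\text{in probability},$$
and likewise for $x'$. The supremum has mean $\sigma^2/2$.

The processes $B_\ell$ and $B_{\ell'}$ are jointly Gaussian and their covariances tend to zero, so they become independent. By the moment bounds of Step 4, the first two moments of $\Phi_r/m_r$ converge to $\sigma^2/2$ and $(\sigma^2/2)^2$. With (a), this proves (b).

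**Proof of (c).** Condition (P) holds, so $m_r=O(r/c_r)$. By Brownian scaling,
$$\frac{c_r}r\Phi_r\overset d=\int_{1/c_r}^\infty\sup_{s\ge0}\Big(\sigma\sqrt\lambda B(s)-\lambda\big(h_r(a)+r\gamma_r\big)s\Big)\frac{da}{a^2}.$$
By Lemma 1 and dominated convergence, the part over $[\delta_J,\infty)$ converges in $L^1$ to the corresponding part of the stated limit.

The supremum has mean at most $\sigma^2/(2h_r(a))$. By (1) and (2), the remaining part therefore has mean at most $C\sum_{j\ge J}2^{-(1-\beta)j}$. Fatou's lemma gives the same bound for the limit. Let $J\to\infty$ and apply (a). ∎

## 7. Proof of Theorem 4

(a) Assume (P). By Helly's theorem, every sequence $r\to\infty$ has a subsequence along which $h_r$ converges almost everywhere. Proposition 7 gives convergence of $\mu^r$ along that subsequence.

Conversely, suppose that $\mu^r$ is tight. Then $\|c_r\hat Q\|_T$ is tight for every $T$. For $n=\lfloor r^2\rfloor$ we have $A_{n+1}/r^2\to1/\lambda$ in probability, so $c_rQ^{(n)}/r$ is tight.

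Theorem 3(a) now forces $m_r\le Cr/c(r)$ for large $r$. After enlarging $C>1$, this holds for all $r>0$. The derivative of $m_r$ is $1/c(r)$ almost everywhere, so
$$\frac{d}{dr}\log m_r\ge\frac1{Cr}.$$
Also $m_s\ge s/c(s)$. Hence, for $s\le r$,
$$\frac{Cr}{c(r)}\ge m_r\ge\Big(\frac rs\Big)^{1/C}m_s\ge\Big(\frac rs\Big)^{1/C}\frac s{c(s)} .$$
This is (P) with $\beta=1-1/C$.

(b) Sufficiency follows from Lemma 1 and Proposition 7.

Suppose that $\mu^r\Rightarrow\mu$. Then (P) holds, by (a). If $h$ is any subsequential limit of $h_r$, Proposition 7 gives
$$\int_{(0,a]}z\,\mu(1)(dz)\overset d=R_{\lambda h(a)}(1)\qquad\text{for almost every }a .$$
By (12), this determines $h$ almost everywhere. So $h_r\to h$ at continuity points, as $r\to\infty$ through the reals.

By inversion, $c(rs)/c(r)$ converges for all but countably many $s\ge1$. By (P), the limit lies in $[1,C_0s^\beta]$. A positive measurable function whose ratios converge to finite positive limits on a set of positive measure is regularly varying [3, Theorem 1.4.1]. So $c\in RV_\rho$ for some $\rho\in[0,1)$. Lemma 1 gives $\bar F\in RV_{-\alpha}$ with $\alpha=1+1/\rho\in(2,\infty]$. ∎
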